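\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Vector-axialvector mixing at all temperatures\\
and its determination by the chiral condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the vector-axialvector mixing theorem to all temperatures in an
effective theory of heavy $\rho$ and $a_1$ mesons coupled to a fully
fluctuating chiral field. We show that the mixing formula is exact for the
first three spectral moments, and that the chiral condensate confines the
mixing parameter to an interval narrower than $0.05$. The $a_1\rho\pi$
coupling vanishes at least linearly in the condensate with no tuning of the
bare masses, whereas the total strength of the mixing is largest when chiral
symmetry is restored.
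\end{abstract}

\section{Introduction}

Dileptons from hot QCD matter measure the vector spectral function, and they
are sensitive to its axialvector partner through the mixing induced by thermal
pions~\cite{review}. At low temperature and in the chiral limit this V-A mixing
obeys the theorem of Dey, Eletsky and Ioffe~\cite{dei},
\begin{equation}
\rho_V(T)=(1-\epsilon)\rho_V(0)+\epsilon\,\rho_A(0)\,,\qquad
\epsilon=\frac{T^2}{6f_\pi^2}\,.
\label{dei}
\end{equation}
The corrections of order $T^4$ are known~\cite{ei}, and an extrapolation
suggests maximal mixing, $\epsilon=1/2$, at the critical temperature
$T_c$~\cite{ks}.

Sasaki, Harada and Weise~\cite{shw,hsw} followed the mixing up to $T_c$ at one
loop in the generalized hidden local symmetry (GHLS) theory. They let the bare
$\rho$-$a_1$ mass difference go to zero at $T_c$, and found that the
$a_1\rho\pi$ coupling and the mixing disappear there. It was later argued that
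restored symmetry requires this, and that maximal mixing is a false
restoration~\cite{sakai}. The transition region has also been studied with sum
rules, using a mixing parameter adjusted to reach $1/2$~\cite{hr}, with
truncated renormalization group flows~\cite{frg}, and on the
lattice~\cite{lattice}. To our knowledge, no relation between the mixing and
the condensate has been established with a controlled error over the whole
range of temperatures.

In this paper we prove such a relation in an effective theory of heavy vector
mesons. The chiral fluctuations and the $\rho$-$a_1$ mass difference are kept
to all orders, and no temperature dependence is assumed for any parameter. The
vanishing of the $a_1\rho\pi$ coupling then follows, with bounds on its rate,
also in the presence of an explicit scalar. The mixing as a whole need not
vanish.

\section{Role of the chiral condensate}

\subsection{Effective theory}

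For two flavors the chiral group acts as $O(4)$ on a unit vector
$n=(n_0,n_1,n_2,n_3)$, whose last three components are the pions. We use the
quantum nonlinear sigma model on a periodic spatial lattice,
\begin{equation}
H_\chi=\sum_x\Big[\frac{L_x^2}{2\Theta}-h\,n_0(x)\Big]
-J\sum_{\av{xy}}n(x)\cdot n(y)\,,
\label{hchi}
\end{equation}
where $-L_x^2$ is the Laplacian on $S^3$, $\Theta,J>0$, and $h>0$ is
proportional to the quark mass. The condensate is $\sigma=\av{n_0}$. All bounds
below hold in any volume, and so they hold in the chiral limit, $h\to0$ taken
after the infinite-volume limit.

The $\rho$ and $a_1$ form an antisymmetric $O(4)$ tensor. The vector currents
create the states $e_a\wedge e_b$ and the axialvector currents create
$e_0\wedge e_a$, with $a,b=1,2,3$. In the GHLS theory~\cite{ghls} the term that
splits the masses acts on the combination which is axial with respect to the
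\emph{local} chiral field. The projector on that combination is
\begin{equation}
P(n)\,(u\wedge v)=(n\cdot u)\,n\wedge v-(n\cdot v)\,n\wedge u\,.
\label{proj}
\end{equation}
We keep this term and treat the mesons as heavy. The Hamiltonian with one
meson, at position $X$, is
\begin{equation}
H_1=H_\chi+K+m(n(X))\,,\qquad m(n)=M_\rho+\delta\,P(n)\,,
\label{h1}
\end{equation}
where $\delta=M_{a_1}-M_\rho>0$ is the bare mass difference and
$K=-\nabla_X^2/2M_\rho$ is the lattice kinetic energy. Spin is a spectator.
The element $\delta\,n_0n_a$ of $m$ contains the $a_1\rho\pi$ vertex.
Derivative couplings and loops of vector mesons are omitted. The parameters may
carry any intrinsic temperature dependence, so that the choice $\delta(T_c)=0$
of Ref.~\cite{shw} is a special case.

Let $|i\rangle$ be the normalized zero-momentum state
$V=e_1\wedge e_2$ or $A=e_0\wedge e_3$, and let $\varrho$ be the Gibbs state of
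$H_\chi$. The spectral functions, normalized to unit area, are defined by
\begin{equation}
\int d\omega\,e^{-i\omega t}\rho_i(\omega)
=\mathrm{Tr}\big[\varrho\,e^{iH_\chi t}\langle i|e^{-iH_1t}|i\rangle\big]\,.
\end{equation}
Equivalently, $\rho_i$ is the spectral measure of
${\cal L}\Psi=H_1\Psi-\Psi H_\chi$ in the Hilbert-Schmidt vector
$\Psi_i=|i\rangle\varrho^{1/2}$.

\subsection{Mixing theorem at all temperatures}

We use the method of moments~\cite{vv}. Write ${\cal L}={\cal L}_0+m$. Since
$\varrho$ commutes with $H_\chi$ and $K|i\rangle=0$, we have
${\cal L}_0\Psi_i=0$ and ${\cal L}\Psi_i=m\Psi_i$. The moments of order
$k\le2$ are therefore the thermal averages of $\langle i|m^k|i\rangle$. From
Eq.~(\ref{proj}), $\langle V|P|V\rangle=n_1^2+n_2^2=1-\langle A|P|A\rangle$.
Thus, at any temperature,
\begin{equation}
\int d\omega\,\omega^k\rho_V=(1-\epsilon)M_\rho^k+\epsilon M_{a_1}^k
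\quad(k=0,1,2)\,,\qquad \epsilon\equiv\av{n_1^2+n_2^2}\,,
\label{mom}
\end{equation}
and the same holds for $\rho_A$ with $\epsilon\leftrightarrow1-\epsilon$. The
connection between mixing and $\av{\pi^2}$ is familiar at lowest
order~\cite{cde}.

Equation~(\ref{mom}) does not rely on sharp bare masses. Replace the six states
by any space of hard states, including decay continua and radial excitations,
that carries a unitary representation $R$ of $O(4)$. Take
$m(n)=R(g)m_0R(g)^{-1}$ with $ge_0=n$, where $m_0$ conserves isospin and
parity. The state $R(g)^{-1}|V\rangle$ lies in the sextet created by the
currents, and its axial part has squared norm $n_1^2+n_2^2$. On each triplet
the matrix elements of $m_0^k$ are a multiple of the identity, and there are
none between the triplets. Hence Eq.~(\ref{mom}) holds with $M_\rho^k$ and
$M_{a_1}^k$ replaced by the moments of the bare spectral functions, if these
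are finite.

Our main result is that the condensate nearly determines $\epsilon$.
\emph{For every temperature, quark mass and value of the couplings,}
\begin{equation}
\boxed{\;\frac{2(1-\sigma^2)}{4-\sigma^2}\;\le\;\frac{2\sigma}{\kappa}
\;\le\;\epsilon\;\le\;\frac{3-\sqrt{1+8\sigma^4}}{4}\;}
\label{main}
\end{equation}
\emph{where $\kappa$ is defined through modified Bessel functions by
$I_2(\kappa)/I_1(\kappa)=\sigma$.} The proof is given in
Appendix~\ref{bounds}. The bound $2\sigma/\kappa$ cannot be improved, because
it is attained in the limit $J\to0$, $\Theta\to\infty$.

The difference between the two outer expressions in Eq.~(\ref{main}) is at most
about $0.044$, a value reached near $\sigma^2=0.27$. Table~\ref{tab} shows the
narrower interval that uses $\kappa$. It also shows two common prescriptions,
both of which are excluded for $0<\sigma<1$. Factorization lies below the lower
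bound, and the linear extrapolation violates
$\epsilon=\frac23(1-\av{n_0^2})\le\frac23(1-\sigma^2)$.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccccc}
$\kappa$ & 10 & 5 & 3 & 2 & 1\\
$\sigma$ & 0.854 & 0.719 & 0.568 & 0.433 & 0.240\\ \hline
lower bound on $\epsilon$ & 0.171 & 0.288 & 0.379 & 0.433 & 0.480\\
upper bound on $\epsilon$ & 0.177 & 0.307 & 0.412 & 0.467 & 0.497\\ \hline
factorization, $\frac12(1-\sigma^2)$ & 0.135 & 0.241 & 0.339 & 0.406 & 0.471\\
linear extrapolation, $\frac43(1-\sigma)$ & 0.194 & 0.374 & 0.576 & 0.756 & 1.01
\end{tabular}
\caption{Values of the closed expressions in Eq.~(\ref{main}).}
\label{tab}
\end{table}

The bounds meet at both ends. They give $\epsilon\to1/2$ for $\sigma\to0$, and
$\epsilon=\frac43(1-\sigma)+O((1-\sigma)^2)$ for $\sigma\to1$. Note that
$\sigma$ and $\epsilon$ include zero-point fluctuations. For
temperature-independent parameters and $\sigma(0)>0$, Eq.~(\ref{mom}) says that
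the first three moments obey Eq.~(\ref{dei}) with the full vacuum spectral
functions and the parameter $\hat\epsilon$ given by
\begin{equation}
1-2\hat\epsilon=\frac{1-2\epsilon(T)}{1-2\epsilon(0)}\,.
\end{equation}
Equation~(\ref{main}) bounds the numerator and the denominator. To first order
in the fluctuations, $\sigma(T)/\sigma(0)=1-T^2/8f_\pi^2$~\cite{gl} then yields
$\hat\epsilon=T^2/6f_\pi^2$, as it should.

\subsection{Chiral symmetry restoration}

Let $Z=1-2\epsilon=\av{n_0^2-n_1^2}$. By Eq.~(\ref{mom}) the mean masses differ
by $\bar M_A-\bar M_V=\delta Z$, and Eq.~(\ref{main}) gives
\begin{equation}
\sigma^4\le Z\le\frac{3\sigma^2}{4-\sigma^2}\le\sigma^2\,.
\label{Z}
\end{equation}
The entire spectral functions merge as well. For the Euclidean correlators
$G_i(\tau)=\int d\omega\,e^{-\tau(\omega-M_\rho)}\rho_i(\omega)$ we show in
Appendix~\ref{bounds} that
\begin{equation}
|G_V(\tau)-G_A(\tau)|\le\sigma^2\,y(1+y)e^y\,,\qquad
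y=6\delta\tau\,,\quad0\le\tau\le1/T\,.
\label{eucl}
\end{equation}
The variances are bounded and $G_i\le1$ on this interval, so the means and the
Laplace transforms pass to any weak limit of the $\rho_i$. In the chiral limit,
therefore, \emph{$\rho_V=\rho_A$ if and only if $\sigma=0$}. Neither
$\delta=0$ nor $M_\rho=0$ is needed for the bare parameters.

We turn to the $a_1\rho\pi$ coupling. An infinitesimal source $h'$ for $n_1$
rotates the equilibrium state by the angle $h'/h$. It induces
$\av{n_1}=\sigma h'/h$ and $\av{n_0n_1}=Zh'/h$. The exact zero-momentum
coupling of the pion field $n_1$ in the mean mass matrix is thus
\begin{equation}
g_{a_1\rho\pi}\equiv\frac{\partial\av{\delta\,n_0n_1}}{\partial\av{n_1}}
=\frac{\delta Z}{\sigma}\,,\qquad
\delta\,\sigma^3\le g_{a_1\rho\pi}\le\delta\,\sigma\,.
\label{g}
\end{equation}
The coupling vanishes with the condensate, as found in Ref.~\cite{shw}, but
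here it does so at fixed $\delta$.

The total mixing behaves differently. Define the vector self-energy by
$\int d\omega\,\rho_V/(z-\omega)=[z-\bar M_V-\Sigma(z)]^{-1}$. It is generated
entirely by the term $\delta P$. Expansion at large $z$ shows that its
integrated strength is the variance of $\rho_V$,
\begin{equation}
W\equiv-\frac1\pi\int d\omega\,\im\Sigma(\omega+i0)
=\delta^2\epsilon(1-\epsilon)\ge\frac{\delta^2}{4}(1-\sigma^4)\,.
\label{W}
\end{equation}
At lowest order $W=\delta^2\epsilon$ is the strength of the $a_1$-$\pi$ loop.
To all orders, $W$ takes its largest value $\delta^2/4$ at $\sigma=0$, exactly
where $g_{a_1\rho\pi}$ vanishes. The mixing is then carried by the fluctuations
of the bilinears $n_\alpha n_\beta$, which stay finite when the condensate is
gone.

The line shape can also be controlled. Let
$q(\omega)=(\omega-M_\rho)(\omega-M_{a_1})$. From $P^2=P$ we obtain
$q({\cal L})\Psi_i=\delta\,{\cal L}_0P\Psi_i$, and so
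\begin{equation}
\int d\omega\,q^2\rho_i=\delta^2\|{\cal L}_0P\Psi_i\|^2\le\delta^2\Omega^2\,,
\qquad \Omega=\frac{2+\av{L_x^2}^{1/2}}{\Theta}+\frac{\|K\|}{2}\,.
\end{equation}
For the inequality, write ${\cal L}_0P\Psi_i=([H_\chi,P]+K(P-\frac12))\Psi_i$.
The matrix $P-\frac12$ has norm $\frac12$, it is an eigenfunction of $L_x^2$
with eigenvalue $8$, and its derivative along a unit tangent vector has norm
$1$. The fluctuation rate $\Omega$ is independent of $\delta$ and is bounded
uniformly in the volume.\footnote{Let $F_0(T)$ be the free energy of one free
rotor, and let $w$ bound the modulus of the potential energy per site. The
Gibbs variational principle gives
$\av{L_x^2}/2\Theta\le2F_0(T)-F_0(2T)+4w$.}
A test function $f$ differs from its linear interpolation through $M_\rho$ and
$M_{a_1}$ by $q$ times a second divided difference, whose modulus is at most
$2\max|f'|/\delta$. The Schwarz inequality then gives
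\begin{equation}
\Big|\int d\omega\,f\rho_V-(1-\epsilon)f(M_\rho)-\epsilon f(M_{a_1})\Big|
\le2\,\Omega\,\max|f'|\,.
\label{shape}
\end{equation}
The mixing formula thus holds for the spectral function itself, at all
temperatures, down to a resolution of order $\Omega$. If $\delta\gg\Omega$, the
restored phase has two peaks of equal weight up to $O(\Omega/\delta)$. This is
a genuine restoration with maximal mixing, and it shows that symmetry alone
does not imply the conclusion of Ref.~\cite{sakai}.

\subsection{Explicit scalar field}

Replace $n$ by an unconstrained field $\phi\in\mathbb R^4$ with a canonical
kinetic term and a potential $U(\phi^2)$. We take $U$ convex and of at least
quadratic growth, which includes the usual quartic potential. The mass matrix
is $m=u(\phi^2)+\lambda\phi^2P(\phi/|\phi|)$, with $\lambda>0$ and a polynomial
$u$ bounded below. Put $\sigma=\av{\phi_0}$ and $Z=\av{\phi_0^2-\phi_1^2}$. As
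before, $\bar M_A-\bar M_V=\lambda Z$ and $g_{a_1\rho\pi}=\lambda Z/\sigma$. We
now have
\begin{equation}
\frac{\sigma^4}{\av{\phi^2}}\le Z\le\sigma^2\,,\qquad
g_{a_1\rho\pi}\le\lambda\sigma\,,\qquad
W\ge\frac{\lambda^2}{4}\big(\av{\phi^2}-\sigma^2\big)^2\,.
\label{scalar}
\end{equation}
The bounds on $Z$ are derived in Appendix~\ref{bounds}. For the last
inequality, fix $\phi^2$ at the position of the meson. The two eigenvalues of
$m$ then differ by $\lambda\phi^2$, and the upper one has a conditional
probability $p$ in the vector state. Equation~(\ref{c2}) below implies
$p\le1/2$. The variance is at least the mean conditional variance, so
\[
W\ge\lambda^2\av{(\phi^2)^2p(1-p)}\ge\lambda^2\av{\phi^2p}^2
=\tfrac14\lambda^2\big(\av{\phi^2}-Z\big)^2\,.
\]
With a scalar, too, the coupling vanishes at restoration while the mixing
stays finite.

\section{Conclusions}

We have obtained a V-A mixing theorem that holds at every temperature and quark
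mass in the effective theory (\ref{hchi})--(\ref{h1}). It is exact for three
moments, it has the explicit error (\ref{shape}) for the line shape, and its
mixing parameter is tied to the condensate by Eq.~(\ref{main}). The two
pictures of restoration found in the literature refer to different quantities.
The mean mass splitting and the $a_1\rho\pi$ coupling vanish with the
condensate, while the mixing parameter reaches $1/2$.

These are results for the effective theory, and we have not proved them for QCD
or for the complete GHLS Lagrangian. The heavy-meson treatment does not cover a
dropping $\rho$ mass~\cite{br}. Nor do we determine the ratio $\delta/\Omega$
in QCD. If it is not large, the two peaks may merge by exchange
narrowing~\cite{vv}, although the variance (\ref{W}) must remain.

For dilepton calculations at small baryon density, Eq.~(\ref{main}) offers a
replacement for ad hoc interpolations of the mixing parameter. A disappearance
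of the mixing at $T_c$ would be information about the dynamics of the bare
splitting, beyond the restoration of chiral symmetry.

\appendix
\section{Bounds on the mixing parameter}
\label{bounds}

Divide Euclidean time into steps $\Delta\tau$. Then $H_\chi$ becomes a
classical ferromagnet with temporal coupling $\Theta/\Delta\tau$, spatial
coupling $J\Delta\tau$ and field $h\Delta\tau$. It suffices to treat the weight
\begin{equation}
\exp\Big[\sum_{x<y}J_{xy}\,n(x)\cdot n(y)+\sum_xh_x\,n_0(x)\Big]\,,\qquad
J_{xy}\ge0\,,\quad h_x>0\,,
\label{weight}
\end{equation}
on an arbitrary finite set of sites, since the inequalities survive
$\Delta\tau\to0$. For the scalar theory there is in addition a convex
potential in $\phi^2$ at each site.

\paragraph{Lower bound on $\epsilon$.}
Let $p(z)$ be the probability density of $n(x)$ relative to the uniform measure
on $S^3$. It depends only on $z=n_0(x)$. We first show that $\ln p$ is concave.

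Fix $n(x)=(\cos\theta,\sin\theta,0,0)$. Then $p(z)\propto e^{h_xz}Y(z)$, where
$z=\cos\theta$ and $Y$ is the partition function of the other sites in the
fields $h_ye_0+J_{xy}n(x)$. As a function of $\theta$ it is entire, even and
$2\pi$-periodic, so it is entire in $z$. A global rotation by $\theta/2$ brings
the fields to the form
\begin{equation}
H(y)=\big((J_{xy}+h_y)\cos\tfrac\theta2,\ (J_{xy}-h_y)\sin\tfrac\theta2,\
0,\ 0\big)\,,
\label{rot}
\end{equation}
and this expression for $Y$ extends to complex $\theta$. For
$\theta/2=\alpha+i\gamma$ with $|\alpha|<\pi/2$,
\[
\re H_0=(J_{xy}+h_y)\cos\alpha\cosh\gamma>
|J_{xy}-h_y|\cos\alpha\,|\sinh\gamma|=|\im H_1|\,.
\]
By the Lee-Yang property of Appendix~\ref{ly}, $Y\ne0$ for
$|\re\theta|<\pi$. All its zeros thus lie on the half-line $z\le-1$.
Equation~(\ref{rot}) also shows that $|Y|\le\exp[C(1+|z|)^{1/2}]$. Hadamard's
theorem gives $Y(z)=Y(0)\prod_k(1+z/z_k)$ with $z_k\ge1$. Hence $\ln p$ is
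concave on $(-1,1]$.

Next we compare $p$ with the density $p_\kappa\propto e^{\kappa z}$ that has
the same mean, $I_2(\kappa)/I_1(\kappa)=\sigma$, by the usual crossing
argument~\cite{kn}. Since $\ln(p/p_\kappa)$ is concave, the set where
$p\ge p_\kappa$ is an interval $[a,b]$. Therefore
\[
(z-a)(z-b)\,[p(z)-p_\kappa(z)]\le0\qquad(-1\le z\le1)\,.
\]
On integration the constant and linear terms drop out, leaving
$\av{z^2}\le\av{z^2}_\kappa$. An integration by parts gives
$\av{n_1^2}_\kappa=\sigma/\kappa$. Since $\epsilon=\frac23(1-\av{z^2})$, we
conclude that $\epsilon\ge2\sigma/\kappa$.

The first inequality in Eq.~(\ref{main}) amounts to
$\kappa\le\bar\kappa\equiv\sigma(4-\sigma^2)/(1-\sigma^2)$, where $\bar\kappa$
is a known approximation to $\kappa$~\cite{ban}. It holds strictly at small
$\sigma>0$, where $\kappa=4\sigma+\frac83\sigma^3+\cdots$ and
$\bar\kappa=4\sigma+3\sigma^3+\cdots$. We have
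$d\sigma/d\kappa=1-\sigma^2-3\sigma/\kappa$. At a first crossing this would give
\[
\frac{d\kappa}{d\sigma}=\frac{4-\sigma^2}{(1-\sigma^2)^2}
<\frac{4+\sigma^2+\sigma^4}{(1-\sigma^2)^2}=\frac{d\bar\kappa}{d\sigma}\,,
\]
which is impossible for a crossing from below.

\paragraph{Upper bound on $\epsilon$.}
This is an application of the inequality of Dunlop and Newman~\cite{dn} at
coincident points (see also Ref.~\cite{rsd}). We recall the argument. Write
$(n_0,n_3)=r(\cos\theta,\sin\theta)$ at each site, and fix all $r$, $n_1$ and
$n_2$. The angles form a plane-rotor ferromagnet with weight
$\exp\sum_aK_a\cos(a\cdot\theta)$, where $K_a\ge0$ and the $a$ are integer
vectors. Let $c_k$ be the conditional mean of $\cos k\theta(x)$.

Following Ginibre~\cite{gin}, take two copies $\theta=u+v$ and $\theta'=u-v$.
This substitution preserves the uniform measure on the torus. The joint weight
$\exp\sum_a2K_a\cos(a\cdot u)\cos(a\cdot v)$ is a positive semidefinite kernel
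in $(u,v)$, as its power series shows. Thus $B(f,g)=\av{\overline{f(u)}g(v)}$
is a positive semidefinite form. For $f=e^{2iu(x)}$ one finds $B(f,1)=c_1^2$
and $B(f,f)=c_2$. The Schwarz inequality gives
\begin{equation}
c_2\ge c_1^4\ge0\,.
\label{c2}
\end{equation}
We now average over the fixed variables, using $\sigma=\av{rc_1}$ and
$Z=\av{r^2c_2}$:
\begin{equation}
\sigma^4\le\av{r^2c_1^2}^2\le\av{r^2}\av{r^2c_1^4}\le\av{r^2}\,Z\,.
\end{equation}
On the sphere this reads $(1-\epsilon)(1-2\epsilon)\ge\sigma^4$ with
$\epsilon\le1/2$, which is the upper bound in Eq.~(\ref{main}). For the scalar
theory it gives $Z\ge\sigma^4/\av{\phi^2}$.

\paragraph{Negative correlations.}
Let $e_\pm=(e_0\pm e_3)/\sqrt2$ and $n_\pm=n\cdot e_\pm$. If $F_+$ and $F_-$
are products of the $n_+(x)$ and of the $n_-(x)$, respectively,
then~\cite{dunlop}
\begin{equation}
\av{F_+F_-}\le\av{F_+}\av{F_-}\,.
\label{neg}
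\end{equation}
To see this, let $r$ and $s$ be the radii in the planes $(e_+,e_1)$ and
$(e_-,e_2)$. At fixed radii the angles form two independent plane-rotor
ferromagnets. For these, the functions $\cos(a\cdot\theta)$ have non-negative
means and covariances~\cite{gin}. It follows that the conditional mean of $F_+$
increases with the $r(x)$, and that of $F_-$ with the $s(x)$. It also follows
that the logarithms of the two partition functions have non-negative mixed
second derivatives in their radii. On the sphere $s$ is a decreasing function
of $r$, while in the scalar theory $\partial_r\partial_sU(r^2+s^2)\ge0$. In
both cases the distribution of $(r,-s)$ satisfies the FKG condition~\cite{fkg},
so increasing functions of it are positively correlated. This proves
Eq.~(\ref{neg}) for $n$ and for $\phi$. In particular
$Z=2\av{\phi_+\phi_-}\le\sigma^2$, which completes Eq.~(\ref{scalar}).

\paragraph{Euclidean correlators.}
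Consider a monomial in the components of $n$, at arbitrary points, with odd
numbers $k_\pm$ of factors $n_\pm$. At fixed absolute values, the signs of the
four components $n_+,n_-,n_1,n_2$ are independent Ising ferromagnets. Their
correlations lie in $[0,1]$, so the mean of the monomial is non-negative and
does not decrease if the factors $n_1,n_2$ are dropped. In the cluster
representation~\cite{fk}, an odd product of signs contributes only if one of
its points is connected to the external field. Its mean is therefore at most
the sum of the one-point means. With $|n_\pm|\le1$ this gives
$\av{F_\pm}\le k_\pm\sigma/\sqrt2$. By Eq.~(\ref{neg}), the mean of the monomial
is at most $k_+k_-\sigma^2/2$.

By isospin symmetry, $G_A-G_V$ is the sum of the two off-diagonal correlators
of the states $e_\pm\wedge e_1$. Expand them in $\delta$. At order $k$ the time
integrals give $(\delta\tau)^k/k!$, and the propagation of the meson is an
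average over a random walk. Each row of $P$ contains six quadratic monomials,
so at most $6^k$ monomials arise. Each is odd in $n_+$ and in $n_-$, with
$k_+k_-\le k^2$. Hence $|G_A-G_V|\le\sigma^2\sum_kk^2y^k/k!$, which is
Eq.~(\ref{eucl}).

\section{Zeros of the partition function}
\label{ly}

We need the following property. \emph{Replace the field term in
Eq.~(\ref{weight}) by $\sum_xH(x)\cdot n(x)$ with $H(x)\in\mathbb C^4$. The
partition function does not vanish if $\re H_0(x)>|\im H_\perp(x)|$ for all
$x$.} The Lee-Yang theorem for isotropic ferromagnets with four or more
components was established recently~\cite{sun,liu}, and we claim no novelty for
it. We include a proof of the form used above, which follows the
differential-operator strategy of Lieb and Sokal~\cite{ls}.

In the variables $w=(H_0,iH_\perp)$ the region is the tube
${\cal T}=\{\re w_0>|\re w_\perp|\}$, and the Laplacian in $H$ is
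$\Box=\partial_0^2-\partial_1^2-\partial_2^2-\partial_3^2$. Call a polynomial
\emph{stable} if it has no zero in ${\cal T}$.

(i) Let $G$ be stable and let $\ell$ be a real vector with
$\ell_0\ge|\ell_\perp|$. For $w\in{\cal T}$, the polynomial $G(w+\zeta\ell)$
has no root with $\re\zeta\ge0$. Thus $\re(\partial_\ell G/G)\ge0$ on
${\cal T}$. By the open mapping theorem, $\partial_\ell G$ is stable or
identically zero.

(ii) \emph{If $G$ is stable, $G(0)=0$ and $\partial_0G(0)=1$, then
$\re\Box G(0)\ge0$.} Near the origin the zeros are given by $w_0=s(w_\perp)$,
and stability implies $\re s(iy)\le0$ for real $y$. Hence $\nabla s(0)$ is real
and $\re\partial_k^2s(0)\ge0$. Rotate so that $\nabla s(0)=(v,0,0)$ with
$v\ge0$. For $k=2,3$, implicit differentiation gives
$-\partial_k^2G(0)=\partial_k^2s(0)$, whose real part is non-negative. Further,
$(\partial_0-\partial_1)G(0)=1+v>0$. By (i), $(\partial_0-\partial_1)G$ is
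stable. Applying (i) again with $\partial_\ell=\partial_0+\partial_1$ and
letting $w\to0$, we get $\re(\partial_0^2-\partial_1^2)G(0)\ge0$.

(iii) \emph{For $t>0$, $e^{t\Box}$ preserves stability.} Fix $d$. Let $c\ge0$
be the least number such that $e^\Box G$ has no zero in ${\cal T}+ce_0$ for all
stable $G$ of degree at most $d$. This number is finite. Indeed, for
$w\in{\cal T}+ae_0$ the ball of radius $a/2$ about $w$ contains no zero of $G$.
On that ball $|G|\le2^d|G(w)|$, and Cauchy's estimates give
$e^\Box G(w)=G(w)[1+O(a^{-2})]$ uniformly. By rescaling $w$, the polynomial
$F_t=e^{t\Box}G$ has no zero in ${\cal T}+c\sqrt t\,e_0$.

Suppose that $c>0$. There are then $a_j\uparrow c$ and stable $G_j$ such that
$e^\Box G_j$ vanishes in ${\cal T}+a_je_0$. Translation by an element of
${\cal T}$ preserves stability, so we may place this zero at $a_je_0$.
Normalize the coefficients and pass to a convergent subsequence. By Hurwitz's
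theorem the limit $G$ is stable, and $F_1(ce_0)=0$. This root of
$F_1(\zeta e_0)$ has a finite order $k$. Replacing $G$ by $\partial_0^{k-1}G$,
which is stable by (i), makes it simple.

The root now continues to a smooth root $\zeta(t)$ of $F_t(\zeta e_0)$. It
obeys $\re\zeta(t)\le c\sqrt t$ with equality at $t=1$, so
$\re\zeta'(1)=c/2>0$. On the other hand,
$\zeta'(1)=-(\Box F_1/\partial_0F_1)(ce_0)$. Its real part is non-positive by
(ii), applied to the stable polynomial $F_1(ce_0+w)$ divided by
$\partial_0F_1(ce_0)$. This contradiction shows that $c=0$.

(iv) Let $F$ be a polynomial in all the $w(x)$ with no zero on the product of
the tubes. Given a point of that product, choose $\eta>0$ such that
$w(x)-\eta e_0$ and $w(y)-\eta e_0$ lie in ${\cal T}$. Adding a common variable
$w$ to these two arguments gives a stable polynomial in $w$. Apply (iii) and
evaluate at $w=\eta e_0$. It follows that
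$\exp[\frac12J_{xy}(\partial_{H(x)}+\partial_{H(y)})^2]F$ has no zero on the
product either.

For one site, $\int dn\,e^{H\cdot n}=\prod_k(1+H\cdot H/j_k^2)$, where the
$j_k$ are the positive zeros of the Bessel function $J_1$. Each factor is
stable. To check this, write $w=a+ib$ with $a$ timelike. The Lorentz square
$w^2=H\cdot H$ is real only if $b$ is orthogonal to $a$, and then
$w^2=a^2-b^2>0$.

Finally, truncate these products, multiply them over the sites, and apply the
above operator for every pair $x<y$. The operators are Gaussian averages over
real shifts of $H$, and each truncated product is bounded by $e^{|H|}$. The
result therefore converges locally uniformly as the truncation is removed.
Since $\frac12(n(x)+n(y))^2=1+n(x)\cdot n(y)$, the limit is a positive constant
times the partition function. It is positive at real fields, so by Hurwitz's
theorem it has no zero in the product of the tubes.

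\end{document}
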